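# The exponent sets of $L^p$-Liouville properties on incomplete Riemannian manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bisterzo, Lincastri and Veronelli arranged the $L^p$-Liouville, positivity and uniqueness properties of a possibly incomplete Riemannian manifold in a hierarchy. They left open whether essential self-adjointness of the Laplacian implies $L^2$-positivity preservation. We show that it does not. More generally, in every dimension $n\ge2$ we determine exactly which sets of exponents can occur simultaneously for the three levels of the hierarchy. We also prove that positivity preservation is equivalent to uniqueness for all Schrödinger operators with smooth nonnegative potential.

## 1. Introduction

Manifolds are smooth, connected and without boundary, but need not be complete. We write $\Delta=\operatorname{div}\nabla$ and $p'=p/(p-1)$, and $\mu$ is the Riemannian measure. Differential inequalities are understood in the sense of distributions. A function is *$\lambda$-harmonic* if $\Delta h=\lambda h$. Define three subsets of $(1,\infty)$:

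- $\mathcal P(M)$: those $p$ for which $0\le u\in L^p$ and $\Delta u\ge u$ imply $u=0$;
- $\mathcal U(M)$: those $p$ for which $h\in L^p$ and $\Delta h=h$ imply $h=0$;
- $\mathcal H(M)$: those $p$ for which every harmonic $h\in L^p$ is constant.

### Previous results

The most complete picture is given by Theorems 1.1 and 1.2 and Proposition 1.4 of [BLV], which build on [BMS], [HMW] and [PVV]. They include the following statements.

1. $p\in\mathcal P(M)$ if and only if $M$ is *$L^p$-positivity preserving*, meaning that $u\in L^p$ and $(1-\Delta)u\ge0$ imply $u\ge0$. This is also equivalent to the constancy of nonnegative subharmonic $L^p$ functions.
2. $p\in\mathcal U(M)$ if and only if the closure of $\Delta|_{C_c^\infty}$ generates a contraction semigroup on $L^{p'}$. In particular, $2\in\mathcal U(M)$ means that $\Delta|_{C_c^\infty}$ is essentially self-adjoint.
3. $\mathcal P(M)\subset\mathcal U(M)\subset\mathcal H(M)$. Moreover, $\mathcal P(M)$ is *upward closed*: with $p$, it contains every larger exponent.
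4. If $p\in\mathcal P(M)$, the generation property in item 2 also holds for $\Delta-V$ whenever $0\le V\in L^{p'}_{\rm loc}$.

Complete manifolds have $\mathcal P=(1,\infty)$ [PVV]. Punctured Euclidean spaces show that $\mathcal U\ne\mathcal H$ is possible [BLV, §4.4]. The harmonic $L^p$-Liouville property was compared with the classical harmonic null classes by Sario and Wang [SW].

Whether $2\in\mathcal U$ implies $2\in\mathcal P$ is left open in [BLV, §4.2], where a negative answer is expected. The implication is proved there under a density hypothesis on the cone of nonnegative test functions, and the authors ask when that hypothesis holds.

### New results

**Theorem A.** *Let $n\ge2$ and $P,U,H\subset(1,\infty)$. There is an $n$-dimensional Riemannian manifold $M$ with*
$$\mathcal P(M)=P,\qquad \mathcal U(M)=U,\qquad \mathcal H(M)=H$$
*if and only if $P\subset U\subset H$, the set $P$ is upward closed, and $U$ and $H$ are $G_\delta$ sets.*

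The $G_\delta$ condition and the whole existence statement are new. Taking $P=\emptyset$ and $U=(1,\infty)$ answers the question above, for all exponents on a single manifold. Section 3 gives a separate, explicit example of this on $\mathbb R^2$.

Theorem A also shows that $\mathcal U$ and $\mathcal H$ obey no monotonicity, duality or interpolation principle. For example, $\mathcal U$ can be $\{2\}$, the complement of $\{2\}$, or the set of irrational exponents. It cannot be the set of rational exponents.

The second theorem reverses item 4 and answers the question about the positive cone. Let $\Delta_q$ be the generator of the minimal heat semigroup on $L^q$.

**Theorem B.** *Let $1<p<\infty$ and $q=p'$. The following are equivalent.*

- (a) *$p\in\mathcal P(M)$.*
- (b) *For every $0\le V\in L^q_{\rm loc}$, the closure of $(\Delta-V)|_{C_c^\infty}$ generates a contraction semigroup on $L^q$.*
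- (c) *The same holds for every smooth $V\ge0$.*
- (d) *Nonnegative test functions are dense in $\{f\in D(\Delta_q):f\ge0\}$ in the graph norm.*

*If $p=2$ and $\dim M\ge2$, these are also equivalent to:*

- (e) *For every Hermitian vector bundle with a metric connection, $\nabla^*\nabla$ is essentially self-adjoint on compactly supported smooth sections.*

The new implications are (c)⇒(a), (a)⇒(d) and (e)⇒(a). Thus, in both main theorems of [BLV], arrow (1) is an equivalence and arrow (2) is not. In particular, a smooth nonnegative potential can destroy essential self-adjointness of the Laplacian.

For $p=2$, the density hypothesis of [BLV] concerns the maximal domain of $\Delta$. That domain contains $D(\Delta_2)$ and equals it under (a). So their hypothesis is itself equivalent to $2\in\mathcal P(M)$.

Section 8 shows that $\mathcal P=\mathcal U$ for every domain in a complete manifold. Examples with $\mathcal P\ne\mathcal U$ therefore cannot be obtained by removing a closed set.

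## 2. Standard facts

We use Harnack's inequality, the maximum principle, interior elliptic estimates and the following facts.

**Kato's inequality.** If $u,f\in L^1_{\rm loc}$ and $\Delta u\ge f$, then $\Delta u_+\ge 1_{\{u>0\}}f$ [PVV, §4]. If a smooth section satisfies $\nabla^*\nabla\sigma=-c\sigma$ for a metric connection, then $\Delta|\sigma|\ge c|\sigma|$ [BMS].

**Generation.** For $0\le V\in L^q_{\rm loc}$, the operator $(\Delta-V)|_{C_c^\infty}$ is dissipative in $L^q$. By the Lumer–Phillips and Hahn–Banach theorems, its closure generates a contraction semigroup if and only if $\Delta h=(1+V)h$ has no nonzero solution in $L^{q'}$.

**Resolvents.** For $c>0$, the operators $R_c=(c-\Delta_q)^{-1}$ on $L^q$ and $(c-\Delta_{q'})^{-1}$ on $L^{q'}$ are mutually adjoint. We denote both by $R_c$. They preserve positivity, and $cR_c\to I$ strongly as $c\to\infty$. If $0\le f\in C_c^\infty$ is nonzero, then $R_cf$ is smooth and strictly positive.

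Fix an even function $\eta\in C_c^\infty((-1,1))$ with $0\le\eta\le1$ and $\eta=1$ on $[-\frac12,\frac12]$. Fix also a smooth function $\kappa$ that equals $0$ on $(-\infty,\frac14]$, equals $1$ on $[\frac12,\infty)$, and has $\kappa'>0$ in between.

On a surface with metric $\rho g_0$, let $\Delta_0$ and $dA$ be the Laplacian and area element of $g_0$. Then $\Delta=\rho^{-1}\Delta_0$ and $d\mu=\rho\,dA$.

## 3. An explicit example

This section is not needed for Theorem A.

**Proposition 1.** *The plane with the metric $e^{-x^2\eta(y)}(dx^2+dy^2)$ has $\mathcal P=\emptyset$ and $\mathcal U=(1,\infty)$.*

*Proof.* Put $\rho=e^{-x^2\eta(y)}$. Let $u=e^{4x}\cos\pi y$ for $|y|<\frac12$, and $u=0$ elsewhere. Then $\Delta_0u\ge(16-\pi^2)u\ge\rho u$, and
$$\int u^p\,d\mu\le\int_{\mathbb R}e^{4px-x^2}dx<\infty$$
for every $p$. Hence $\mathcal P=\emptyset$.

Now let $h\in L^p(\mu)$ satisfy $\Delta_0h=\rho h$. The Euclidean mean value inequality for the subharmonic function $|h|$ gives
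$$|h|\le C\ \text{ on }\{|y|\ge2\},\qquad |h|\le Ce^{(|x|+1)^2}\ \text{ everywhere}.$$
Solutions of $\Delta_0h=Wh$ with $|W|\le1$ satisfy the three-ball inequality (see [ARRV])
$$\sup_{B_6}|h|\le C\big(\sup_{B_1}|h|\big)^{\delta}\big(\sup_{B_{12}}|h|\big)^{1-\delta},$$
with absolute constants $C$ and $\delta\in(0,1)$. Apply it to balls centred at $(x,3)$. The function $T(r)=\log(1+\sup_{|x|\le r,\,y\in\mathbb R}|h|)$ then satisfies
$$T(r)\le C+(1-\delta)T(r+12).$$
Since $T(r)=O(r^2)$ as $r\to\infty$, iteration gives $T\le C/\delta$. Thus $|h|$ is a bounded subharmonic function on $\mathbb R^2$, and so is constant. The equation forces $h=0$. ∎

## 4. Gates

We build surfaces from long cylinders called *gates*. Each gate lets growing solutions pass with small $L^p$ norm for some exponents, and blocks them for others.

Let $L\ge1000$ and $\varepsilon=e^{-\sqrt L}$, so that $\varepsilon L^2\le1$. On the cylinder $[-L,L]\times\mathbb R/2\pi\mathbb Z$ put $z=t+i\theta$, $g_0=|dz|^2$ and $D=\{|z|<1\}$. A gate $Q$ is one of the following surfaces, with metric $\rho g_0$.

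* **Band**, with parameter $\beta\ge1$. This is the whole cylinder, with
$$\rho=\varepsilon+L^{-\beta}\eta(t).$$
* **Funnel**, with parameter $\gamma\ge1$. Remove the disc $\{|z|\le1/e\}$. On the remaining part of $D$ put $s=1+\log|z|\in(0,1)$. With $m=L^\gamma$, set
$$\rho=\varepsilon+\varepsilon s^{-2}\eta(s)+m^2\eta(ms)$$
there, and set $\rho=\varepsilon$ outside $D$.
* **Spike.** This is the whole cylinder. With $r=\exp(-e^L)$, set
$$\rho=\varepsilon+L^{-1}r^{-2}\eta(|z|/r)$$
in $D$, and set $\rho=\varepsilon$ outside $D$.

In each case, let $\nu$ be the measure whose density with respect to $dA$ is the last displayed summand. For $p\in(1,\infty)$ and $\lambda\in\{0,1\}$, define the *index* $\alpha=\alpha(p,\lambda)$ of the gate as follows.

| Gate | band | funnel | spike, $\lambda=0$ | spike, $\lambda=1$ |
|---|---|---|---|---|
| $\alpha$ | $\beta/p$ | $\gamma/p'$ | $1/p$ | $2$ |

Always $\alpha\ge c_p:=\min(1/p,1/p')$. We will see that a gate blocks $\lambda$-harmonic $L^p$ functions when $\alpha<1$, and lets them pass when $\alpha>1$.

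In Sections 4 and 5, constants $C$ are absolute and constants $C_p$ depend only on $p$. Neither depends on $L$, $\beta$ or $\gamma$.

Write $\bar w(t)$ for the mean of $w(t,\cdot)$. If $w$ is subharmonic, then $\bar w$ agrees almost everywhere with a convex function on $(-L,-1)$, and on all of $(-L,L)$ in a band. Using that representative, define the *flux*
$$\Phi(w)=\frac4L\big(\bar w(-L/4)-\bar w(-L/2)\big).$$

**Lemma 2.** *The inequality*
$$\Phi(w)\le C_pL^{\alpha-1}\|w\|_{L^p(Q,\mu)}$$
*holds in each of the following cases:*

1. *$Q$ is a band and $w\ge0$ is subharmonic;*
2. *$Q$ is a funnel and $w=|h|$, where $h$ is $\lambda$-harmonic and $\lambda\in\{0,1\}$;*
3. *$Q$ is a spike, $\lambda=0$, and $w=|h|$ with $h$ harmonic.*

*Proof.* Normalize $\|w\|_{L^p(Q,\mu)}=1$.

In case 1, convexity and positivity give $\Phi(w)\le4\bar w(t)/L$ for $|t|\le\frac12$. On this region $\rho\ge L^{-\beta}$. Averaging in $t$ and using Jensen's inequality gives $\Phi(w)\le4L^{\beta/p-1}$.

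For cases 2 and 3, call a quantity *negligible* if it is bounded in absolute value by $C_{p,N}L^{-N}$ for every $N$. Hölder's inequality gives
$$\varepsilon\int_{Q\setminus D}|h|\,dA\le(4\pi L\varepsilon)^{1/p'}\le1, \tag{1}$$
and the middle term is negligible.

*Step 1: $h$ is almost affine on the left.* On $[-L,-1]$ we have $\bar h''=\lambda\varepsilon\bar h$. By (1), there are numbers $a,b$ such that $\bar h(t)-(a+bt)$ is negligible on this interval.

By (1) and the mean value inequality, $|h|\le C/\varepsilon$ on the circles $t=-L+1$ and $t=-2$. The Fourier coefficients of $h$ satisfy $h_k''=(k^2+\lambda\varepsilon)h_k$. Between these circles, the maximum principle therefore gives
$$|h_k(t)|\le C\varepsilon^{-1}\big(e^{-|k|(t+L-1)}+e^{|k|(t+2)}\big).$$
Summing over $k\ne0$, we find that $h-(a+bt)$ is negligible for $-L/2\le t\le-L/4$. Since $|a-bL/4|\le\frac12|a|+\frac12|a-bL/2|$, it follows that
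$$\Phi(|h|)\le 2|a|/L+\text{negligible}.$$
It remains to prove $|a|\le C_pL^\alpha$.

*Step 2: a test function.* On the cylinder, $\Lambda(z)=\log|1-e^{-z}|$ satisfies $\Delta_0\Lambda=2\pi\delta_0$. Also $\Lambda=O(e^{-t})$ for $t\ge1$, and $\Lambda=-t+O(e^t)$ for $t\le-1$. The same estimates hold for the first derivatives of the error terms.

Put $\psi=\eta(2t/L)\Lambda$. Away from $0$, the function $\Delta_0\psi$ is supported in
$$Z=\{L/4\le|t|\le L/2\}.$$
On the right half of $Z$ it is $O(e^{-L/4})$. On the left half it equals $f''+O(e^{-L/4})$, where $f(t)=-t\eta(2t/L)$. There $|f''|\le C/L$, and
$$\int_{-L/2}^{-L/4}(a+bt)f''\,dt=\big[(a+bt)f'-bf\big]_{-L/2}^{-L/4}=-a.$$
Since $e^{-L/4}/\varepsilon$ is negligible, (1) gives
$$\int_Zh\,\Delta_0\psi\,dA=-2\pi a+\text{negligible}. \tag{2}$$

*Step 3: the funnel.* Put $\phi=\kappa(ms)\psi$, where the first factor is extended by $1$ outside $D$. This is a test function in the interior of $Q$, so
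$$\int h\,\Delta_0\phi\,dA=\lambda\int h\phi\,d\mu. \tag{3}$$
The set $D'=\{\frac1{4m}\le s<1\}$ has $\mu(D')\le Cm$. Hence $\int_{D'}|h|\,d\mu\le Cm^{1/p'}$.

Outside $Z$, the function $\Delta_0\phi$ is supported in $\{\frac1{4m}\le s\le\frac1{2m}\}\subset D'$. There $|\Delta_0\phi|\le Cm^2\le C\rho$. So the left side of (3) differs from the integral in (2) by at most $Cm^{1/p'}$.

For the right side, $|\phi|\le C$ on $D'$, $\phi=0$ on the rest of $D\cap Q$, and $|\phi|\le CL$ outside $D$. By (1), the right side is at most $C_pm^{1/p'}$ in absolute value. Thus $|a|\le C_pm^{1/p'}=C_pL^\alpha$.

*Step 4: the spike.* Since $h$ is smooth and harmonic, its pairing with the distribution $\Delta_0\psi$ vanishes. By (2), $a-h(0)$ is negligible. On $\{|z|\le r/2\}$ we have $\rho\ge L^{-1}r^{-2}$. The mean value inequality on this disc gives $|h(0)|^p\le4L/\pi$. Thus $|a|\le C_pL^{1/p}$. ∎

## 5. Trees of gates

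Let $T$ be a rooted tree in which every vertex has one or two children. There are at most $2^k$ vertices of level $k$, the root having level $0$. A *ray* is an infinite path of successive children starting at the root. Put
$$L_0=1000,\qquad L_k=L_{k-1}^{(k+1)^2},\qquad \varepsilon_k=e^{-\sqrt{L_k}}.$$
Suppose that each vertex $v$ of level $k$ is assigned a gate $Q_v$ with $L=L_k$, and that at least one gate is a funnel. We write $D_v,\nu_v,\alpha_v,\Phi_v$ for the associated objects.

Fix a compact disc, annulus and pair of pants. Give them metrics $g_0$ that are flat products near their boundary circles, each circle having length $2\pi$. Glue the disc to the circle $t=-L_0$ of the root gate. For each $v$, take a copy $J_v$ of the annulus or the pair of pants, according as $v$ has one or two children. Use $J_v$ to join the right end of $Q_v$ to the left ends of the children's gates. This gives a connected oriented surface $\Sigma$.

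Extend $\rho$ to a smooth positive function with $\rho=\varepsilon_0$ on the disc and $\rho\le\varepsilon_k$ on $J_v$ when $v$ has level $k$. Give $\Sigma$ the metric $\rho g_0$. Note that $\rho\le1$ outside the discs $D_v$. Write
$$\mu=\mu_0+\sum_v\nu_v.$$

A *cut* is a finite set of vertices that meets every ray exactly once.

**Lemma 3.** *Let $0\le w\in L^p(\Sigma)$ be subharmonic. Suppose that for every $N$ there is a cut $S$, with all vertices of level at least $N$, such that $\sum_{v\in S}\Phi_v(w)\le1/N$. Then $w=0$.*

*Proof.* In a funnel, let $\tilde w(s)$ be the mean of $w$ over the circle $|z|=e^{s-1}$. It is nonnegative and has a convex representative on $(0,1)$. Since $\rho\ge\varepsilon s^{-2}$ for $s\le\frac12$, Jensen's inequality gives $\int_0^{1/2}\tilde w^ps^{-2}ds<\infty$. Hence $\tilde w(0+)=0$ and $\tilde w'\ge0$.

Given a cut $S$, define $\Psi\in C_c^\infty(\Sigma)$ as follows. On a gate of $S$, set $\Psi=\kappa(-L/2-t)$. Beyond these gates, set $\Psi=0$. Before them, set $\Psi=1$, except that $\Psi=\kappa(s)$ on the annulus $\{0<s<1\}$ of each funnel.

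Integrate $\int w\,\Delta_0\Psi\,dA$ by parts in $t$ and $s$. By convexity, $\bar w'\le\Phi_v(w)$ for $t<-L/2$ in the gate $Q_v$. We obtain
$$\langle\Delta w,\Psi\rangle+2\pi\sum_{\text{funnels before }S}\int_0^1\tilde w'\kappa'\,ds\ \le\ 2\pi\sum_{v\in S}\Phi_v(w).$$
All terms on the left are nonnegative. Let $N\to\infty$. It follows that $w$ is harmonic on the connected open set $\Sigma'$ obtained by deleting $\{s\le\frac14\}$ from every funnel. It also follows that $\tilde w'=0$ on $(\frac14,\frac12)$ in every funnel.

Since $\tilde w'$ is nonnegative and nondecreasing, $\tilde w=0$ on $(0,\frac12)$. So $w=0$ on $\{s<\frac12\}$ in every funnel. These sets meet $\Sigma'$, and the strong maximum principle gives $w=0$ on $\Sigma'$ as well. ∎

**Lemma 4.** *There are numbers $X_k>0$, with $X_k\le L_k^{5/(k+1)^2}$ for large $k$, that have the following property. For each ray $\Gamma$ and each $\lambda\in\{0,1\}$, there is a positive nonconstant $\lambda$-harmonic function $h$ on $\Sigma$ with $\sup h>1$ such that, for every $p\in(1,\infty)$:*

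1. *$h\in L^p\big(\mu_0+\sum_{v\notin\Gamma}\nu_v\big)$;*
2. *$\|h\|_{L^p(\nu_v)}\le C_pX_kL_k^{1-\alpha_v}$ for every vertex $v$ of level $k$;*
3. *if such a vertex carries a funnel with parameter $\gamma$, then $h\le CX_kL_k^{1-\gamma}$ on $\operatorname{supp}\nu_v$.*

The bound on $X_k$ implies
$$\sum_k2^kX_kL_k^{-c/(k+1)}<\infty\qquad\text{for every }c>0, \tag{4}$$
because the $k$th term is eventually at most $2^kL_{k-1}^{5-c(k+1)}$.

*Proof. Step 1: construction.* We use the usual construction of a Martin kernel. Fix a point $o$ in the initial disc, and let $x_j$ be an interior point of $J_v$ for the $j$th vertex $v$ of $\Gamma$. Exhaust $\Sigma$ by smooth, connected, relatively compact domains $\Omega_j$ containing $o$ and $x_j$.

Let $h_j$ be the Dirichlet Green function of $\lambda-\Delta$ on $\Omega_j$ with pole $x_j$, scaled so that $h_j(o)=2$. By Harnack's inequality, a subsequence converges locally uniformly to a positive $\lambda$-harmonic function $h$ with $h(o)=2$.

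Extended by zero, $h_j$ has compact support and is subharmonic away from $x_j$. The function $s$ is harmonic on each funnel annulus. Applying the maximum principle to $h_j$ and passing to the limit gives
$$h\le s\max_{|z|=1}h\quad\text{on each funnel annulus}, \tag{5}$$
$$\sup_{Q_v}h\le\max_{Q_v\cap\{t=-L\}}h\quad\text{for }v\notin\Gamma. \tag{6}$$
For (6), the maximum principle is applied on the whole branch starting at $Q_v$, which contains no pole. By (5), $h$ is nonconstant.

*Step 2: growth across one gate.* Suppose that $h\le X$ on the entry collar $\{-L\le t\le-L+1\}$ of $Q_v$. We claim that
$$Y_v:=\sup_{Q_v\cap\{|t|\le3\}}h\le CXL, \tag{7}$$
and that $h\le CXL^2$ on $Q_v$, on $J_v$, and on the entry collars of the children.

We use an elementary fact. Let $y>0$ solve $y''=\lambda\varepsilon y$ on $[t_0,t_1]$, where $1\le t_1-t_0\le L$, and suppose that $y\le Y$ on $[t_0,t_0+1]$. Convexity gives $y'(t_0)\le Y$. Since $\varepsilon L^2\le1$, solving the equation gives
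$$y\le Y\cosh1+YL\sinh1\le3YL.$$

Applied to $\bar h$ on $[-L,-1]$, this gives $\bar h\le3XL$ there. Outside the discs $D_v$, the function $h$ solves $\Delta_0h=Wh$ with $0\le W\le1$. Harnack's inequality on the fixed connected region $\{|t|<4\}\setminus\overline D$ gives $h\le CXL$ on both circles $t=\pm3$. The maximum principle, together with (5) in a funnel, proves (7).

Applying the elementary fact on $[2,L]$ now gives $\bar h\le CXL^2$ there. Finally, use Harnack's inequality near each circle with $3\le|t|\le L-1$, and on $J_v$ with its adjacent collars. These regions have finitely many $g_0$-isometry types, so the constants are absolute. This proves the claim.

Harnack's inequality also bounds $h$ on the root's entry collar by an absolute constant. So there is an absolute $C_0$ such that, on every entry collar of level $k$,
$$h\le X_k:=C_0^{k+1}\prod_{j<k}L_j^2.$$
Since $\prod_{j<k}L_j\le L_{k-1}^2$, we have $X_k\le L_{k-1}^5=L_k^{5/(k+1)^2}$ for large $k$.

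*Step 3: integrals.* Let $v$ have level $k$. By Step 2 and (5),
$$\int_{Q_v\cup J_v}h^pd\mu_0\le C_p\varepsilon_kL_k(X_kL_k^2)^p+2\pi\varepsilon_kY_v^p\int_0^1s^{p-2}ds\le C_p(X_k/L_k)^p. \tag{8}$$
We also claim that
$$\|h\|_{L^p(\nu_v)}\le C_pY_vL_k^{-\alpha_v}. \tag{9}$$
For a band, and for a spike with $\lambda=0$, this holds because $\nu_v$ has mass at most $CL_k^{-\beta}$ and $CL_k^{-1}$, respectively. For a funnel, $\nu_v$ has mass at most $2\pi m$, and (5) gives $h\le Y_v/m$ on its support. This proves (9) for funnels and, with (7), assertion 3.

For a spike with $\lambda=1$, compare the means of $h$ over the circles $|z|=1$ and $|z|=r$. Green's formula and $\Delta_0h=\rho h\ge0$ give
$$Y_v\ge\frac{\log(1/r)}{2\pi}\int_{|z|<r}h\,d\mu.$$
Hence $\int h^pd\nu_v\le2\pi e^{-L_k}Y_v^p$, which proves (9) in this case too.

Assertion 2 follows from (7) and (9). If $v\notin\Gamma$, then $Y_v\le X_k$ by (6), so $\|h\|_{L^p(\nu_v)}\le C_pX_kL_k^{-c_p}$. Together with (8) and (4), this proves assertion 1. ∎

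## 6. Proof of Theorem A

### Necessity

The inclusions and the upward closedness of $\mathcal P$ are the results of [BLV] recalled in item 3 of the introduction.

Fix $\lambda\in\{0,1\}$ and a compact exhaustion $(M_j)$ of $M$. Let $F_j$ be the set of $p\in[1+1/j,j]$ for which there is a $\lambda$-harmonic function $h$ with
$$\int_M|h|^pd\mu\le1,\qquad \operatorname{osc}_{M_j}h\ge1/j.$$
Suppose that $p_i\in F_j$ and $p_i\to p$. The corresponding functions $h_i$ are bounded in $L^1_{\rm loc}$. By interior estimates, a subsequence converges locally uniformly to a $\lambda$-harmonic function, and Fatou's lemma shows that $p\in F_j$. So $F_j$ is closed.

The union of the $F_j$ is the complement of $\mathcal H(M)$ if $\lambda=0$, and of $\mathcal U(M)$ if $\lambda=1$. Hence both sets are $G_\delta$.

### Existence in dimension two

Let $E_0\subset E_1\subset E_2$ be the complements in $(1,\infty)$ of $H$, $U$ and $P$, respectively. If $E_2=\emptyset$, take the Euclidean plane. Otherwise, since each $E_\tau$ is $\sigma$-compact, we can choose nonempty compact sets $K_i$ and types $\tau_i\in\{0,1,2\}$, for $i\ge0$, such that
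$$E_\tau=\bigcup_{i:\,\tau_i=\tau}K_i\qquad(\tau=0,1,2).$$
Repetitions are allowed.

**The tree.** For each $i$, choose a nondegenerate compact interval in $(1,\infty)$ containing $K_i$, and bisect it repeatedly. Among the $2^j$ closed subintervals of generation $j\ge0$, keep those that meet $K_i$. They form a tree in which each interval has one or two children.

Replace each interval $[a,b]$ of generation $j$ by a chain of two or three consecutive vertices, carrying the following gates:

* a band with $\beta=b+\frac1{j+1}$;
* a funnel, with $\gamma=a'+\frac1{j+1}$ if $\tau_i\in\{0,1\}$, and $\gamma=(1+\max K_i)'$ if $\tau_i=2$;
* a spike, only if $\tau_i=1$.

Primes denote conjugate exponents. Call the resulting tree $T_i$.

To form $T$, take an infinite path $y_0,y_1,\dots$ rooted at $y_0$, whose vertices carry bands with $\beta=1$. Attach the root of $T_i$ as a second child of $y_i$. A vertex of generation $j$ in $T_i$ has level at least $j$ in $T$. Let $\Sigma$ be the surface of Section 5.

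**The Liouville properties hold on $P$, $U$ and $H$.** Fix $p$ and $i$. In each of the following cases there is $\delta>0$ such that, for all large $j$, every chain of generation $j$ in $T_i$ contains a gate with $\alpha\le1-\delta$.

* (I) *$p>\max K_i$.* The band works, because the lengths of the intervals tend to zero.
* (II) *$\tau_i\le1$ and $p\notin K_i$.* For some $d>0$ and all large $j$, each interval has $b\le p-d$ or $a\ge p+d$. In the first case the band works. In the second the funnel works, because $a'\le(p+d)'<p'$.
* (III) *$\tau_i=2$.* If $p\le\max K_i$, every funnel has the fixed index $(1+\max K_i)'/p'<1$. Otherwise (I) applies.
* (IV) *$\tau_i=1$ and $\lambda=0$.* The spike has index $1/p$.

Now consider three situations.

* Let $p\in P$, and let $0\le w\in L^p$ be subharmonic. Since $P$ is upward closed and $K_i\subset E_2$, case (I) applies for every $i$.
* Let $p\in U$, and let $w=|h|$ with $h\in L^p$ and $\Delta h=h$. Since $K_i\subset E_1$ when $\tau_i\le1$, case (II) or (III) applies for every $i$.
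* Let $p\in H$, and let $w=|h|$ with $h\in L^p$ harmonic. Case (II), (IV) or (III) applies, according as $\tau_i=0$, $1$ or $2$.

In each situation, Lemma 2 applies to the gates selected. Choosing one in each chain of generation $j$ gives a cut of $T_i$ with total flux at most
$$C_p2^jL_j^{-\delta}\|w\|_p.$$
This tends to $0$ as $j\to\infty$. Lemma 2 also gives $\Phi_{y_k}(w)\le C_pL_k^{-1/p'}\|w\|_p$.

Given $N$, choose $k\ge N$ with $\Phi_{y_k}(w)\le1/(2N)$. For each $i<k$, choose a cut of $T_i$ of generation at least $N$ with total flux at most $1/(2Nk)$. These cuts and $y_k$ together form a cut of $T$ as required in Lemma 3. Hence $w=0$, and
$$P\subset\mathcal P(\Sigma),\qquad U\subset\mathcal U(\Sigma),\qquad H\subset\mathcal H(\Sigma).$$

**The properties fail on the complements.** Let $p\in K_i$. Let $\Gamma$ be a ray that enters $T_i$ and follows nested intervals containing $p$. For each such interval $[a,b]$ we have $b\ge p$ and $a'\ge p'$. Consequently
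$$\alpha_v\ge1+\frac{c_p}{k+1} \tag{10}$$
for each band of level $k$ on $\Gamma\cap T_i$, and also for each such funnel if $\tau_i\le1$. Spikes satisfy (10) when $\lambda=1$.

Suppose that $\tau_i\in\{0,1\}$, and take $h$ from Lemma 4 with $\lambda=\tau_i$. All but finitely many vertices of $\Gamma$ satisfy (10). Assertions 1 and 2 of that lemma, with (4), give $h\in L^p(\Sigma)$. Thus $p\notin\mathcal H(\Sigma)$ if $\tau_i=0$, and $p\notin\mathcal U(\Sigma)$ if $\tau_i=1$.

Suppose that $\tau_i=2$. Take $h$ from Lemma 4 with $\lambda=1$, and put $u=(h-1)_+$. Then $u\ne0$, and Kato's inequality gives $\Delta u\ge1_{\{h>1\}}h\ge u$. The funnels of $T_i$ share a fixed parameter $\gamma>1$. By assertion 3, $u$ vanishes on $\operatorname{supp}\nu_v$ for all but finitely many of them. Since $u\le h$, the other contributions to $\|u\|_p$ are summable as before. Hence $u\in L^p$ and $p\notin\mathcal P(\Sigma)$.

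This proves Theorem A for $n=2$.

### Higher dimensions

A Riemannian product with a torus could change $\mathcal H$, since nonconstant Fourier modes can produce new harmonic functions. We remove those modes with a large magnetic field. The idea comes from magnetic confinement [CT].

**Lemma 5.** *For every noncompact oriented Riemannian surface $\Sigma$ and every $n\ge3$, there is an $n$-manifold with the same sets $\mathcal P$, $\mathcal U$ and $\mathcal H$.*

*Proof.* Choose $\chi_j\in C_c^\infty(\Sigma)$ such that $\chi_{j+1}=1$ on $\operatorname{supp}\chi_j$, and such that on each compact set $\chi_j=1$ for large $j$. Nonnegative subharmonic functions are locally bounded by their local $L^1$ norms. So there are constants $C_j>0$, independent of $p\ge1$, with
$$\int|\nabla\chi_j|^2w^2d\mu\le C_j\|w\|_p^2$$
for all subharmonic $w\ge0$.

The supports of the $\nabla\chi_j$ are locally finite. Choose a smooth $B>0$ with $B\ge jC_{j+1}|\nabla\chi_j|^2$ for all $j$. Since $H^2_{\rm dR}(\Sigma)=0$, there is a real $1$-form $\Theta$ with $d\Theta=B\,d\mu$.

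Choose $\omega\in\mathbb R^{n-2}$ with rationally independent coordinates. Give $M=\Sigma\times(\mathbb R/2\pi\mathbb Z)^{n-2}$ the metric
$$g_\Sigma+\sum_l(d\vartheta_l-\omega_l\Theta)^2.$$
Its volume is the product measure, and the torus acts by isometries. On functions independent of $\vartheta$, its Laplacian is $\Delta_\Sigma$. Pulling back and averaging over the torus show that $\mathcal P(M)=\mathcal P(\Sigma)$. It remains to prove that every $\lambda$-harmonic $h\in L^p(M)$, for $\lambda\in\{0,1\}$, is independent of $\vartheta$.

Let $f\in L^p(\Sigma)$ be the Fourier coefficient of $h$ at $k\in\mathbb Z^{n-2}\setminus\{0\}$. Put $a=k\cdot\omega\ne0$ and $d_a=d+ia\Theta$. Then
$$d_a^*d_af=-(|k|^2+\lambda)f,$$
so $|f|$ is subharmonic.

For compactly supported smooth $\phi$, Stokes' theorem applied to $\bar\phi\,d_a\phi$ gives $|a|\int B|\phi|^2\le\int|d_a\phi|^2$. Testing the equation with $\chi_j^2f$ therefore yields
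$$|a|\int B\chi_j^2|f|^2\le\int|d_a(\chi_jf)|^2\le\int|\nabla\chi_j|^2|f|^2.$$
Using this for both $j$ and $j+1$,
$$|a|\int B\chi_j^2|f|^2\le\frac1{jC_{j+1}}\int B\chi_{j+1}^2|f|^2\le\frac{\|f\|_p^2}{j|a|}.$$
Letting $j\to\infty$ gives $f=0$. ∎

This completes the proof of Theorem A.

## 7. Proof of Theorem B

We first extend the resolvent to certain distributions. Let $F$ be a compact subset of a chart, and let $\zeta\in W^{-2,p}$ be supported in $F$. Interior estimates show that $R_1:L^q\to W^{2,q}_{\rm loc}$ is continuous. We may therefore define $G\zeta\in L^p$ by
$$\int(G\zeta)\psi\,d\mu=\langle\zeta,R_1\psi\rangle\qquad(\psi\in L^q).$$
Since $R_1(1-\Delta)\phi=\phi$ for test functions $\phi$, we have
$$(1-\Delta)G\zeta=\zeta,\qquad\|G\zeta\|_p\le C_F\|\zeta\|_{W^{-2,p}}. \tag{11}$$

**Lemma 6.** *If $p\notin\mathcal P(M)$, there is a smooth, strictly positive $v\in L^p$ with $\Delta v\ge v$.*

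*Proof.* Take a nonzero $0\le u\in L^p$ for which $\zeta=(\Delta-1)u$ is a nonnegative measure. Use a locally finite partition of unity, with compact supports in charts, to write $\zeta=\sum_j\zeta_j$. Each $\zeta_j$ is nonnegative and belongs to $W^{-2,p}$.

Mollifications of $\zeta_j$ converge to it in $W^{-2,p}$. By (11), we can choose $0\le f_j\in C_c^\infty$, with locally finite supports, such that
$$\sum_j\|G(\zeta_j-f_j\mu)\|_p<\|u\|_p.$$
Put $u_1=u+\sum_jG(\zeta_j-f_j\mu)$. Then $(\Delta-1)u_1=\sum_jf_j$ is smooth and nonnegative, so $u_1$ is smooth. Since $\|u_1-u\|_p<\|u\|_p$, the function $u_1$ is positive somewhere.

Choose a smooth convex function $\varphi$ that vanishes on $(-\infty,0]$ and satisfies $0<\varphi(t)\le t$ for $t>0$. Then $u_2=\varphi(u_1)$ is smooth, nonnegative, nonzero and in $L^p$, and
$$\Delta u_2\ge\varphi'(u_1)u_1\ge u_2.$$
If $\Delta u_2=u_2$ everywhere, then $u_2>0$ by the strong maximum principle, and we take $v=u_2$. Otherwise, choose a nonzero $f\in C_c^\infty$ with $0\le f\le(\Delta-1)u_2$, and take $v=u_2+R_1f$. ∎

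**(a)⇒(b)⇒(c), and (a)⇒(e).** These are Kato's classical argument. An $L^p$ solution of $\Delta h=(1+V)h$ satisfies $\Delta|h|\ge|h|$, and so vanishes. The same applies to an $L^2$ solution of $\nabla^*\nabla\sigma=-\sigma$. The implication (b)⇒(c) is trivial.

**(c)⇒(a).** If (a) fails, take $v$ from Lemma 6. The potential $V=\Delta v/v-1$ is smooth and nonnegative, and $v\in L^p$ solves $\Delta v=(1+V)v$. So (c) fails.

**(d)⇒(a).** This is Davies' argument [BMS, Appendix B]. Let $0\le u\in L^p$ satisfy $\Delta u\ge u$, and let $0\le f\in C_c^\infty$. Approximate $R_1f$ in the graph norm by nonnegative test functions $\phi_j$. Then
$$\int uf=\lim_j\int u(1-\Delta)\phi_j\le0.$$
Hence $u=0$.

**(a)⇒(d).** Suppose that some $0\le f\in D(\Delta_q)$ is outside the closure of the cone of nonnegative test functions. The map $1-\Delta_q:D(\Delta_q)\to L^q$ is an isomorphism. By the Hahn–Banach theorem, there is $u\in L^p$ with
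$$(1-\Delta)u\ge0,\qquad\int u\,(1-\Delta_q)f<0.$$
For $c>0$, put $w=u-cR_{c+1}u$. Then $(c+1-\Delta)w=(1-\Delta)u\ge0$. Kato's inequality gives $\Delta w_-\ge w_-$, so $w\ge0$ by (a). Consequently
$$0\le c\int wf=\int u\;cR_{c+1}(1-\Delta_q)f\ \longrightarrow\ \int u\,(1-\Delta_q)f$$
as $c\to\infty$. This is a contradiction.

**(e)⇒(a).** Suppose that $2\notin\mathcal P(M)$ and $n=\dim M\ge2$. Take $v\in L^2$ from Lemma 6. Define a smooth positive function $a$ and a vector field $Z$ by
$$na^2=\frac{\Delta v}{v}-\frac12,\qquad Z=-\frac{\operatorname{grad}(av)+a\operatorname{grad}v}{(n-1)av}.$$
On $\mathbb R\oplus TM$, define
$$\nabla_X(f,Y)=\big(Xf-a\langle X,Y\rangle,\ \ \nabla^{LC}_XY+\langle X,Y\rangle Z-\langle Z,Y\rangle X+afX\big),$$
where $\nabla^{LC}$ is the Levi-Civita connection. The zeroth-order terms are skew-symmetric, so this connection is metric.

For $\sigma=(v,0)$ we have $\nabla_X\sigma=(Xv,avX)$. Taking the trace of the second covariant derivative gives
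$$-\nabla^*\nabla\sigma=\big(\Delta v-na^2v,\ \operatorname{grad}(av)+(n-1)avZ+a\operatorname{grad}v\big)=\tfrac12\sigma.$$
The section $\sigma$ is nonzero and in $L^2$. So the nonnegative operator $\nabla^*\nabla$ on the complexified bundle is not essentially self-adjoint. ∎

## 8. Domains in complete manifolds

Let $K$ be a closed subset of a manifold. Call $K$ *$(2,q)$-polar* if each compact subset of $K$ lying in a chart has zero Bessel capacity $C_{2,q}$ in that chart. We use two classical facts about a compact set $F\subset\mathbb R^n$ [AH, §§2.2 and 3.3]; for the first, see also [BLV, §5.1].

* If $C_{2,q}(F)=0$, there are test functions $0\le\phi_j\le1$, each equal to $1$ near $F$, with $\phi_j\to0$ in $W^{2,q}$.
* If $C_{2,q}(F)>0$, then $F$ supports a nonzero positive measure belonging to $W^{-2,q'}$.

**Proposition 7.** *Let $N$ be complete, let $K\subset N$ be closed, and suppose that $M=N\setminus K$ is nonempty and connected. Then*
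$$p\in\mathcal P(M)\iff p\in\mathcal U(M)\iff K\text{ is }(2,p')\text{-polar}.$$

Capacity criteria for $L^p$-uniqueness are due to Hinz, Masamune and Suzuki [HMS]. The proposition adds the equivalence with $\mathcal P$. It replaces the sufficient Hausdorff measure condition of [BLV, Theorem 1.5] by a necessary and sufficient condition, using the same cutoff argument.

*Proof.* Suppose that $K$ is polar. By the first fact, it has measure zero. Let $0\le u\in L^p(M)$ satisfy $\Delta u\ge u$. Given a test function $\psi\ge0$ supported in a chart of $N$, choose $\phi_j$ as above for $F=K\cap\operatorname{supp}\psi$. The functions $\psi(1-\phi_j)$ are nonnegative test functions on $M$, and they converge to $\psi$ in $W^{2,p'}$. Thus $\Delta u\ge u$ on $N$, and $u=0$ by [PVV]. So $p\in\mathcal P(M)\subset\mathcal U(M)$.

Suppose that $K$ is not polar. Choose a nonzero positive measure $\zeta\in W^{-2,p}$ supported in a compact part of $K$ within a chart. Put $h=G\zeta$ on $N$. By (11), $h\in L^p$ and $\Delta h=h$ on $M$. For nonzero $0\le\psi\in C_c^\infty(M)$,
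$$\int h\psi\,d\mu=\int R_1\psi\,d\zeta>0.$$
So $h\ne0$ on $M$, and $p\notin\mathcal U(M)$. ∎
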